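\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of polynomial $\chi$-boundedness\\ for $t$-broom-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$t$-broom} is the tree formed by joining $t$ new leaves to one end of a three-vertex path. Liu, Schroeder, Wang and Yu proved that graphs with no induced $t$-broom satisfy $\chi=o(\omega^{t+1})$. We give a short proof based on a single dichotomy: either the non-neighbors of some vertex can be colored with few colors, or some proper homogeneous set contains $t$ independent vertices. The proof gives $\chi\le\omega^2R(t,\omega)$, where $R$ denotes the Ramsey number. For $t=2$ it gives $\chi\le 5\omega^2$, without using the Strong Perfect Graph Theorem.
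\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. A class of graphs closed under induced subgraphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ throughout the class, and \emph{polynomially $\chi$-bounded} if $f$ can be taken to be a polynomial. According to a conjecture of Gy\'arf\'as \cite{Gyarfas} and Sumner \cite{Sumner}, excluding any tree produces a $\chi$-bounded class; see \cite{survey} for background.

Two classical cases are the four-vertex path and the stars. Every $P_4$-free graph satisfies $\chi=\omega$ \cite{Seinsche}. For stars, let $R(t,n)$ be the least $N$ such that every $N$-vertex graph has an independent set of size $t$ or a clique of size $n$. Then $K_{1,t}$-free graphs have maximum degree less than $R(t,\omega)$. We have $R(2,n)=n$, and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that
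\begin{equation}\label{eq:AKS}
R(t,n)=O\left(n^{t-1}/\log^{t-2}n\right)\qquad\text{for every fixed }t\ge3.
\end{equation}

Excluding a broom generalizes both cases. A \emph{$t$-broom} consists of a path $u_0v_1v_2$ together with a set $I$ of $t$ leaves attached to $u_0$. As in \cite{LSWY}, we denote it by $(u_0,v_1v_2,I)$. A $1$-broom is a $P_4$, and a $2$-broom is called a \emph{chair}. Schiermeyer and Randerath \cite{SR} asked whether chair-free graphs are polynomially $\chi$-bounded. Liu, Schroeder, Wang and Yu \cite{LSWY} answered this by proving $\chi=o(\omega^{t+1})$ for $t$-broom-free graphs, and $\chi\le7\omega^2$ for chair-free graphs. We give a short proof of both results, in the following form.

\begin{theorem}\label{thm:broom}
Fix an integer $t\ge1$. Every $t$-broom-free graph $G$ with clique number $\omega\ge1$ satisfies $\chi(G)\le\omega^2R(t,\omega)$. Moreover, $\chi(G)=o(\omega^{t+1})$.
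\end{theorem}

\begin{theorem}\label{thm:chair}
Every chair-free graph $G$ with clique number $\omega$ satisfies $\chi(G)\le\frac52\omega(\omega+1)\le5\omega^2$.
\end{theorem}

Scott, Seymour and Spirkl \cite{SSS} extended polynomial $\chi$-boundedness to all double stars, with larger exponents. The shortest earlier proof for $t$-brooms that we know is due to Nguyen \cite[Section 2.1]{Nguyen}. It chooses an anticomplete pair that is extremal for chromatic number, separates the pair by a minimal cutset, runs a shortest-path argument from the cutset, and ends with an induction that splits the clique number between the two sides. Our proof needs none of these steps. Nguyen's bound is $2\omega^2R(t,\omega)$, which is cubic for $t=2$ and so does not give $o(\omega^{t+1})$ in that case.

For chairs, constants better than ours are known. Wang and Xia \cite{WX} proved $\chi\le\omega(\omega+1)$; like \cite{LSWY}, they use the Strong Perfect Graph Theorem \cite{CRST}. Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} proved $\chi\le\binom{\omega+1}{2}$ using the structure theorem for claw-free graphs. Our proof of Theorem \ref{thm:chair} is elementary.

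The third result of \cite{LSWY} also follows in a few lines. For Ramsey-type bounds when a broom and a complete multipartite graph are excluded, see Nguyen and Oum \cite{NO}.

\begin{theorem}\label{thm:Ktt}
Fix an integer $t\ge3$. Every graph $G$ with clique number $\omega\ge1$ that is both $t$-broom-free and $K_{t,t}$-free satisfies $\chi(G)\le t\omega R(t,\omega)=o(\omega^t)$.
\end{theorem}

In Section \ref{sec:structure}, we show that a $t$-broom-free graph has either a vertex whose non-neighbors need few colors, or a proper homogeneous set containing $t$ independent vertices. In Section \ref{sec:main}, we use this to find a set of small chromatic number that meets every maximal clique, and deduce Theorems \ref{thm:broom} and \ref{thm:chair}. Section \ref{sec:Ktt} contains the proof of Theorem \ref{thm:Ktt}.

Several ingredients come from earlier work. We take from \cite{LSWY} the choice of a largest clique complete to $t$ independent vertices, and the observation that the common neighbors of those $t$ vertices cannot distinguish the ends of an edge anticomplete to them. The two brooms in Lemma \ref{lem:homogeneous} also occur, at the end of a shortest path, in \cite[Lemma 2.1]{LSWY} and \cite[Claim 2.1.1]{Nguyen}. The chairs in Lemma \ref{lem:chair} are those of \cite[Lemma 2.5]{LSWY}. Covering a graph by non-neighborhoods of edges of a clique goes back to Wagon \cite{Wagon}. Clique transversals and the elimination of homogeneous sets are standard in work on perfect divisibility \cite{CS,LSWWZ}. What we add is the dichotomy itself, the induction on maximal cliques that exploits it, and a direct coloring in the chair case.

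We close this section with notation. Graphs are finite and simple, and cliques are nonempty. Let $X\subseteq V(G)$. We abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$. The \emph{components} of $X$ are the vertex sets of the components of $G[X]$, and its \emph{anticomponents} are those of the complement of $G[X]$. Both $\chi$ and $\omega$ are additive over anticomponents.

A vertex outside $X$ is \emph{complete} to $X$, \emph{anticomplete} to $X$, or \emph{mixed} on $X$ if it is adjacent to all, none, or some but not all of $X$, respectively. The set $X$ is \emph{homogeneous} if no vertex is mixed on it, and \emph{proper} if $X\ne V(G)$. Among the vertices outside $X$, those with a neighbor in $X$ form the set $N(X)$, and the rest form the set $M(X)$. We write $N(v)$ and $M(v)$ when $X=\{v\}$.

\section{Structure of $t$-broom-free graphs}\label{sec:structure}

Fix integers $t\ge2$ and $\omega\ge1$, and put $R=R(t,\omega)$. Throughout this section, $G$ is a nonnull $t$-broom-free graph with clique number at most $\omega$. A neighborhood contains no clique of size $\omega$, so any $R$ neighbors of a vertex include $t$ independent vertices. Our first lemma produces homogeneous sets.

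\begin{lemma}\label{lem:homogeneous}
If $G[F]$ has minimum degree at least $2R$, then every component of $M(F)$ is homogeneous in $G$.
\end{lemma}

\begin{proof}
Suppose that $x$ is mixed on a component $S$ of $M(F)$. Then $G[S]$ has an edge $pq$ with $xp\in E(G)$ and $xq\notin E(G)$. Since $x$ lies outside $S$ and has a neighbor in $S$, it belongs to neither $F$ nor $M(F)$. So $x$ has a neighbor $c\in F$. Among the neighbors of $c$ in $F$, at least $R$ are adjacent to $x$ or at least $R$ are not. Hence they include an independent set $I$ of size $t$ to which $x$ is complete or anticomplete. Accordingly, $(x,pq,I)$ or $(c,xp,I)$ is an induced $t$-broom, a contradiction.
\end{proof}

We can now prove the dichotomy.

\begin{lemma}\label{lem:vertex}
Suppose that no proper homogeneous set of $G$ contains $t$ independent vertices. Then some vertex $a$ satisfies $\chi(G-N(a))\le(2\omega-1)R$.
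\end{lemma}

\begin{proof}
We may assume that some vertex has $t$ independent neighbors, since otherwise all degrees are less than $R$ and $\chi(G)\le R$. Choose a largest clique $K$ such that the set $Y$ of vertices complete to $K$ contains an independent set $T$ of size $t$, and fix $a\in T$. By the choice of $K$, no vertex of $Y$ has $t$ independent neighbors in $Y$. So $G[Y]$ has maximum degree less than $R$, and $\chi(Y)\le R$. We claim that
\begin{equation}\label{eq:edge}
\chi\bigl(M(\{u,a\})\bigr)\le2R\qquad\text{for every }u\in K.
\end{equation}
Otherwise $M(\{u,a\})$ contains a nonempty set $F$ such that $G[F]$ has minimum degree at least $2R$. By Lemma \ref{lem:homogeneous}, the component $S$ of $M(F)$ containing $u$ and $a$ is a proper homogeneous set. Each vertex of $T\setminus\{a\}$ is adjacent to $u$ and not to $a$, so it cannot lie outside $S$. Thus $T\subseteq S$, contrary to the hypothesis.

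Every vertex outside $N(a)$ belongs to $Y$ or to one of the sets in \eqref{eq:edge}. Since $|K|\le\omega-1$, the lemma follows.
\end{proof}

For $t=2$ we can save a factor of order $\omega$. This refinement is not needed when $t\ge3$.

\begin{lemma}\label{lem:chair}
If $t=2$, then the bound in Lemma \ref{lem:vertex} can be replaced by $5\omega$.
\end{lemma}

\begin{proof}
Here $R=\omega$. As before, we may assume that $K$, $Y$ and $T=\{a,b\}$ have been chosen. The vertices outside $N(a)$ are covered by $Y$ and the sets
\[
W=M(T)\setminus Y,\qquad D=\bigl(N(b)\cap M(a)\bigr)\setminus Y,
\]
and each vertex of $W\cup D$ has a non-neighbor in $K$. No $u\in K$ is mixed on an edge of $G[W]$, as this would give a chair with leaves $a,b$. Hence each component of $W$ lies in one of the sets in \eqref{eq:edge}, and $\chi(W)\le2\omega$. Since $\chi(Y)\le\omega$, it remains to show that $\chi(D)\le2\omega$.

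For $u\in K$, any two vertices $x,y\in D\setminus N(u)$ are adjacent, since otherwise $(b,ua,\{x,y\})$ is an induced chair. This implies the following.
\begin{itemize}
\item[$(*)$] If $xy$ is the only edge among three vertices $x,y,z\in D$, then no $u\in K$ is mixed on $\{x,y\}$.
\end{itemize}
Indeed, if $u$ is adjacent to $y$ and not to $x$, then $u$ is adjacent to $z$, and $(u,yx,\{a,z\})$ is an induced chair. By $(*)$, for every $z\in D$, each component of $D\cap M(z)$ lies in some $D\setminus N(u)$ and is therefore a clique.

Let $B$ be an anticomponent of $D$, and choose $u\in K$ so that $X=B\setminus N(u)$ is nonempty; then $X$ is a clique. Let $C$ be an anticomponent of $B\setminus X$. Since the complement of $G[B]$ is connected, some $x\in X$ has a non-neighbor in $C$. If $x$ also had a neighbor in $C$, there would be nonadjacent $y,z\in C$ with $xy\in E(G)$ and $xz\notin E(G)$, contrary to $(*)$. So $C\subseteq D\cap M(x)$, whence $G[C]$ is a disjoint union of complete graphs and $\chi(C)=\omega(C)$. Summing over $C$ gives $\chi(B)\le|X|+\omega(B\setminus X)\le2\omega(B)$. Summing over $B$ gives $\chi(D)\le2\omega$.
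\end{proof}

\section{Proofs of Theorems \ref{thm:broom} and \ref{thm:chair}}\label{sec:main}

Keep $t$, $\omega$ and $R$ as in Section \ref{sec:structure}, and let $d=(2\omega-1)R$. When $t=2$, we may instead take $d=5\omega$.

\begin{lemma}\label{lem:transversal}
Every $t$-broom-free graph $G$ with clique number at most $\omega$ has a set $H$ of vertices that meets every maximal clique and satisfies $\chi(H)\le d$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, the null graph being trivial. For every vertex $a$, the set $V(G)\setminus N(a)$ meets every maximal clique. So by Lemmas \ref{lem:vertex} and \ref{lem:chair}, we may assume that some proper homogeneous set $S$ contains an independent set $T$ of size $t$. Apply induction to $G[S]$ and to $G[M(S)]$, and let $H$ be the union of the two sets obtained. There are no edges between $S$ and $M(S)$, so $\chi(H)\le d$.

Every $z\in N(S)$ is complete to $S$. Also, $z$ is not mixed on any edge $pq$ of $G[M(S)]$, since otherwise $(z,pq,T)$ or $(z,qp,T)$ is an induced $t$-broom. Thus no vertex of $N(S)$ is mixed on an edge of $G-N(S)$.

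Let $Q$ be a maximal clique of $G$. Then $Q\not\subseteq N(S)$, as otherwise a vertex of $S$ would extend it. So $Q\setminus N(S)$ is a clique of $G[S]$ or of $G[M(S)]$. It is maximal there: by the previous paragraph, a vertex extending it would also be complete to $Q\cap N(S)$. Hence $Q$ meets $H$.
\end{proof}

Deleting $H$ leaves a graph with clique number at most $\omega-1$. By induction on $\omega$, every $t$-broom-free graph $G$ with clique number at most $\omega$ therefore satisfies
\[
\chi(G)\le\sum_{j=1}^{\omega}(2j-1)R(t,j)\le\omega^2R(t,\omega).
\]
When $t=2$, the same induction gives $\chi(G)\le\sum_{j=1}^\omega5j=\frac52\omega(\omega+1)$, which proves Theorem \ref{thm:chair}.

The bound $\chi(G)=o(\omega^{t+1})$ now follows from \eqref{eq:AKS} for $t\ge3$, and from Theorem \ref{thm:chair} for $t=2$. For $t=1$, the graph $G$ is $P_4$-free, so $\chi(G)=\omega(G)$ by \cite{Seinsche}, and both assertions of Theorem \ref{thm:broom} hold. This completes its proof. \qed

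\section{Proof of Theorem \ref{thm:Ktt}}\label{sec:Ktt}

Put $R=R(t,\omega)$. By greedy coloring and \eqref{eq:AKS}, it suffices to find a vertex of degree less than $t\omega R$ in every nonnull induced subgraph of $G$. We may assume that some vertex of this subgraph has $t$ independent neighbors. Choose $K$, $Y$, $T$ and $a$ in it as in the proof of Lemma \ref{lem:vertex}; this choice makes no use of homogeneous sets.

The vertex $a$ has fewer than $R$ neighbors in $Y$. Fewer than $R$ of its neighbors are complete to $T$, since there is no induced $K_{t,t}$. Every other neighbor of $a$ lies in $M(\{u,b\})$ for some $u\in K$ and $b\in T\setminus\{a\}$. Each such set contains fewer than $R$ neighbors of $a$, since otherwise there is an induced $t$-broom $(a,ub,I)$. Hence the degree of $a$ is less than $\bigl(2+(t-1)(\omega-1)\bigr)R\le t\omega R$. \qed

\end{document}
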